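\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\fS}{{\mathfrak S}}
\newcommand{\cc}{{\sf c}}
\newcommand{\Ess}{{\mathcal Ess}}

\begin{document}
\pagestyle{plain}
\title{A Littlewood--Richardson rule for Schubert polynomials of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a positive combinatorial rule for the product of an arbitrary Schubert polynomial with any Schubert polynomial whose essential rank conditions have rank at most one. The latter polynomials are counted by the large Schr\"oder numbers. They include Schur polynomials with arbitrarily large Durfee square that are not products of Pieri polynomials. The rule holds for double Schubert polynomials with independent secondary variables. Our proof combines Monk's formula with an identity of divided difference operators.
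\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
The {\bf Schubert polynomials} $\{\fS_w:w\in S_\infty\}$ of A.~Lascoux--M.-P.~Sch\"utzenberger \cite{LS} form a basis of ${\mathbb Z}[x_1,x_2,\ldots]$. Geometry shows that the coefficients in
\[\fS_u\fS_v=\sum_w c_{u,v}^w\fS_w\]
are nonnegative. The \emph{Schubert problem} asks for a rule that counts them. A.~Weigandt--A.~Yong \cite[Section~4.1]{WY} single out this problem as the test of any model for Schubert polynomials. Their \emph{prism tableaux} assemble $\fS_v$ from the essential rank conditions of $v$. The size of these ranks suggests a gradation of the problem:
\begin{quotation}
Is there a positive rule for $\fS_u\fS_v$, valid for \emph{every} $u$, when all essential rank conditions of $v$ have rank at most $r$?
\end{quotation}
For $r=0$, the polynomial $\fS_v$ is a monomial, and the answer comes from iterating F.~Sottile's Pieri rule \cite{Sottile}. We solve the case $r=1$. We do not solve the general Schubert problem.

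Few rules place no condition on $u$ or $w$. Besides those of Monk and Pieri \cite{Monk,Sottile} and their iterates, there are rules for Schur polynomials whose shape is a hook \cite{Sottile}, a hook with one more box \cite{MPP}, or, by recent work of T.~Yu \cite{Yu}, has two rows. All these shapes have Durfee square of size at most two. Our rule covers, for instance, the Schur polynomials $s_{(a^{k-1})}(x_1,\ldots,x_k)$ for all $a$ and $k$, as well as exponentially many nonsymmetric Schubert polynomials.

\subsection{The main result}
Write $[a,b]=\{a,\ldots,b\}$ and $[b]=[1,b]$, and let $t_{ab}$ be the transposition of $a$ and $b$. The {\bf diagram} of $v\in S_n$ is $D(v)=\{(i,j):v(i)>j,\ v^{-1}(j)>i\}$. Its {\bf essential set} $\Ess(v)$ consists of the southeast corners of the connected components of $D(v)$. The {\bf rank} of a position $(i,j)$ is $r_v(i,j)=\#\{a\leq i:v(a)\leq j\}$. This is constant on each component of $D(v)$.

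Say $v$ has {\bf rank at most one} if $r_v(e)\leq 1$ for all $e\in\Ess(v)$. Each label of a prism tableau for such a $v$ equals its row index or is one less. These are the permutations avoiding $1243$ and $2143$, and there are $1,2,6,22,90,394,1806,\ldots$ of them \cite{Reifegerste}.

Fix such a $v\in S_n$. Let $\nu_j$ be the number of boxes of rank $0$ in column $j$ of $D(v)$. Call column $j$ {\bf mobile} if it has a box of rank $1$. In that case, let $k_j$ be the row of its lowest box.

Our rule acts on a two-line array. Initially the top row is $u$ and the bottom row is $w$, in one-line notation. We use two operations, in which $u$ and $w$ denote the current rows.
\begin{itemize}
\item To {\bf sort} an interval $J$, rearrange the positions of $J$, in both rows simultaneously, so that the top row decreases on $J$. This is {\bf legal} if $u(a)<u(b)$ implies $w(a)<w(b)$ for all $a<b$ in $J$.
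\item To {\bf raise} a set $M\subseteq[k]$ {\bf past} $k$, visit the positions $a\in M$ once each, in decreasing order of their top entries. At each visit, either replace $u$ by some $ut_{ab}$ with $b>k$ and $\ell(ut_{ab})=\ell(u)+1$, or do nothing. The latter choice is a {\bf pass} of the entry $u(a)$. The bottom row does not change.
\end{itemize}

Read the columns $j=n,n-1,\ldots,1$ of $D(v)$, while maintaining an integer {\bf pointer} $p$. On arriving at column $j$, set $p=\nu_j$, unless column $j+1$ is mobile. If column $j$ is not mobile, raise $[p]$ past $p$. If it is mobile, put $k=k_j$, $A=[p]$ and $B=[p+1,k]$, and do the following.
\begin{itemize}
\item[(C1)] Sort $A$ and sort $B$.
\item[(C2)] Choose one of the first $k$ top entries, $\theta$. Call an entry {\bf high} if it exceeds $\theta$, and {\bf low} otherwise. Let $q$ be the number of high top entries in $A$.
\item[(C3)] Choose $d\geq 0$, positions $a_1<\cdots<a_d$ of low top entries in $A$, and positions $b_1>\cdots>b_d$ of high top entries in $B$. In the top row only, exchange the entries at $a_l$ and $b_l$ for each $l$. We require that $\theta$ now lies in $B$.
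\item[(C4)] Sort $B$. Reset $p$ to be one less than the position of $\theta$.
\item[(C5)] Raise $\{a\leq k:u(a)<\theta\}$ past $k$. Then raise $[q]$ past $q$.
\end{itemize}

A {\bf cascade} is a way to make all of these choices so that every sort is legal and the two rows agree at the end. Let ${\tt Cascade}(u,v,w)$ be the set of cascades. The weight ${\tt wt}(C)$ of a cascade is the product of one factor $y_i-z_j$ for each pass of an entry $i$ made while reading column $j$. Finally, let $\fS_w(x;y)$ be the double Schubert polynomial.

\begin{theorem}\label{thm:main}
Suppose $v$ has rank at most one. For every $u\in S_\infty$,
\[\fS_u(x;y)\,\fS_v(x;z)=\sum_{w}\ \sum_{C\in{\tt Cascade}(u,v,w)}{\tt wt}(C)\,\fS_w(x;y).\]
In particular, $c_{u,v}^w$ is the number of cascades without passes.
\end{theorem}

\begin{example}[Exchanges]\label{exa:exchange}
Let $u=1324$ and $v=3142$, so that $\fS_u=x_1+x_2$ and $\fS_v=x_1^2(x_2+x_3)$. Only column $2$ is mobile. We have $k_2=3$ and $\nu_1=\nu_2=1$. The table follows the top row through all choices without passes. Here $p$ is the pointer after (C4).
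\begin{center}
\begin{tabular}{|c|c||c|c|c|c||c|}\hline
$\theta$ & exchange & after (C4) & $p$ & after (C5) & after column $1$ & $w$\\ \hline
$1$ & $1\leftrightarrow 2$ & $2314$ & $2$ & $2314$ & $3412$ & $3412$\\
$1$ & $1\leftrightarrow 3$ & $3214$ & $2$ & $3214$ & $4312$ & $4132$\\
$2$ & none & $1324$ & $2$ & impossible & & \\
$2$ & $1\leftrightarrow 3$ & $3214$ & $1$ & $3241$ & $4231$ & none\\
$3$ & none & $1324$ & $1$ & $2341$ & $3241$ & $3241$\\ \hline
\end{tabular}
\end{center}
In the second and fourth lines, (C4) interchanges positions $2$ and $3$. The fourth line would need $w=4321$, for which this sort is illegal. Hence $\fS_u\fS_v=\fS_{3412}+\fS_{4132}+\fS_{3241}$.\qed
\end{example}

\begin{example}[A Schur polynomial]
Let $v=14523$, so that $\fS_v=s_{(2,2)}(x_1,x_2,x_3)$. Columns $3$ and $2$ are mobile, with $k=3$. For $u=13245$ and $w=24513$, the only cascade without passes is
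\[\begin{bmatrix}13245\\24513\end{bmatrix}
\xrightarrow{\rm sort}\begin{bmatrix}32145\\45213\end{bmatrix}
\xrightarrow{\rm raise}\begin{bmatrix}34215\\45213\end{bmatrix}
\xrightarrow{\rm sort}\begin{bmatrix}43215\\54213\end{bmatrix}
\xrightarrow{\rm raise}\begin{bmatrix}54213\\54213\end{bmatrix}.\]
It chooses $\theta=3$ in column $3$, and $\theta=2$ in column $2$. The last arrow is column $1$, read with $p=2$.\qed
\end{example}

\begin{corollary}\label{cor:schur}
Theorem~\ref{thm:main} gives a positive rule for $\fS_u\cdot s_{(a^{k-1},b)}(x_1,\ldots,x_k)$, for all $u$, all $k$ and all $a\geq b\geq 0$.
\end{corollary}

\subsection{Organization}
Section~2 gives a column-by-column formula for $\fS_v$ and describes the geometry that led to the rule. Section~3 proves Theorem~\ref{thm:main}. In Section~4 we discuss earlier work, derive Corollary~\ref{cor:schur}, and comment on higher rank.

\section{Main idea of the rule and its proof}

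For a finite set $J$ of positive integers and a parameter $\tau$, put
\[m_J(\tau)=\prod_{a\in J}(x_a-\tau).\]

The {\bf matrix Schubert variety} $X_v$ is cut out by the minors of size $r_v(i,j)+1$ of the northwest $i\times j$ submatrices of a generic matrix, for $(i,j)\in\Ess(v)$ \cite{Fulton}. Give the entry $(i,j)$ degree $x_i-z_j$. By A.~Knutson--E.~Miller \cite[Theorem~A]{KM}, the multidegree of $X_v$ is $\fS_v(x;z)$. This yields a formula that explains the pointer.

\begin{lemma}\label{lemma:columns}
If $v\in S_n$ has rank at most one, then
\begin{equation}\label{eqn:columns}
\fS_v(x;z)=\sum\ \prod_{j=1}^n m_{[p_j]}(z_j)\prod_{j\ {\rm mobile}}m_{[t_j+1,k_j]}(z_j).
\end{equation}
The sum is over all choices of an integer $t_j$ for each mobile column, subject to $p_j<t_j\leq k_j$. Here $p_j=t_{j+1}-1$ if column $j+1$ is mobile, and $p_j=\nu_j$ otherwise.
\end{lemma}

\begin{proof}
A box $(i,j)\in D(v)$ of rank $1$ has exactly one point $(a,v(a))$ to its northwest. Let $D_a$ be the set of rank $1$ boxes belonging to $a$. If $(i,j)\in D_a$ then $[a+1,i]\times[v(a)+1,j]\subseteq D_a$. So a nonempty $D_a$ is a Young diagram $\mu$ with northwest box $(a+1,v(a)+1)$. Say it has $b$ columns. Then columns $v(a)+1,\ldots,v(a)+b$ are mobile, and they contain no other rank $1$ boxes. Column $v(a)$ is not mobile. We have $\nu_j=a-1$ for all $b+1$ of these columns. In particular, these sets of columns are disjoint for different $a$.

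The equations of $X_v$ say that the entries in positions of rank $0$ vanish, and that the $2\times 2$ minors inside each region
\[L_a=\bigcup_{(i,j)\in D_a}[a,i]\times[v(a),j]\]
vanish. These conditions involve disjoint sets of entries. Hence $\fS_v(x;z)$ is the product of $\prod_jm_{[\nu_j]}(z_j)$ and the multidegrees $K_a$ of the varieties defined in the regions $L_a$.

After translating $(a,v(a))$ to $(1,1)$, the equations in $L_a$ are those of the vexillary permutation $1\times d$, where $d$ is the permutation with diagram $\mu$. Its double Schubert polynomial is a flagged factorial Schur polynomial \cite{Wachs,KMY}. Namely, it is the sum of
\[\prod_{(i,j)\in\mu}\big(x_{T(i,j)}-z_{T(i,j)+j-i}\big)\]
over semistandard tableaux $T$ of shape $\mu$ whose entries in row $i$ are at most $i+1$. A column of such a $T$ is determined by the one available entry that it omits. The rows weakly increase exactly when the omitted entries weakly decrease from left to right. Translating back,
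\[K_a=\sum\ \prod_{j=v(a)+1}^{v(a)+b}m_{[a,t_j-1]}(z_{j-1})\,m_{[t_j+1,k_j]}(z_j),\]
summed over $a\leq t_{v(a)+b}\leq\cdots\leq t_{v(a)+1}$ with $t_j\leq k_j$. Multiplying by the factors $m_{[\nu_j]}(z_j)$ gives (\ref{eqn:columns}).
\end{proof}

The rest of this section is motivation and is not used in the proof.

One cannot multiply by (\ref{eqn:columns}) one term at a time, since Monk's formula for $x_a\fS_u$ has negative terms. The signs do disappear if $u$ decreases on $[k]$ and one multiplies by $x_{i}x_{i+1}\cdots x_k$. So we wish to sort $u$. The difficulty is that sorting is performed by divided differences, and these do not commute with multiplication by $\fS_v$.

In rank one, this failure can be controlled. Think of the columns of a matrix as linear functionals on a flag $V_\bullet$. A rank one condition says that these functionals vanish on a common hyperplane $W\subset V_k$. The pointer records an extra condition $V_p\subseteq W$. Now $V_k$ carries a second flag, induced by the reference flag of the Schubert variety for $u$. Specializing one functional forces $W$ to contain a member $V'$ of this second flag; this is the choice of $\theta$.

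Because $W$ is a hyperplane, the two conditions merge into a single condition of the same kind, $V_p+V'\subseteq W$. Thus one pointer again suffices. Further components arise where the dimension of $V_p+V'$ drops, and these are the exchanges of (C3). Proposition~\ref{prop:identity} is the algebraic form of this picture.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Sorting and raising}
Let ${\sf Pol}={\mathbb Z}[y,z][x_1,x_2,\ldots]$. In this section, $\fS_u$ means $\fS_u(x;y)$. These polynomials are a basis of ${\sf Pol}$ over ${\mathbb Z}[y,z]$, and $[\fS_w]f$ denotes the coefficient of $\fS_w$ in $f$.

Let $s_i=t_{i,i+1}$ and $\partial_if=(f-s_if)/(x_i-x_{i+1})$. For a reduced word $\sigma=s_{i_1}\cdots s_{i_l}$, let $\partial_\sigma=\partial_{i_1}\cdots\partial_{i_l}$. The product along a nonreduced word is zero. We use two standard facts; see, e.g., \cite{Manivel,Samuel}. First, $\partial_i\fS_u=\fS_{us_i}$ if $u(i)>u(i+1)$, and $\partial_i\fS_u=0$ otherwise. Second, {\bf Monk's formula} says that
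\begin{equation}\label{eqn:monk}
x_a\fS_u=\Big(Y_a+\sum_{b>a}T_{ab}-\sum_{b<a}T_{ab}\Big)\fS_u.
\end{equation}
Here $Y_a$ and $T_{ab}$ are the ${\mathbb Z}[y,z]$-linear operators defined by $Y_a\fS_u=y_{u(a)}\fS_u$ and
\[T_{ab}\fS_u=\begin{cases}\fS_{ut_{ab}}&\text{if }\ell(ut_{ab})=\ell(u)+1,\\ 0&\text{otherwise.}\end{cases}\]

\begin{lemma}\label{lemma:sort}
Suppose that sorting an interval changes the rows $(u,w)$ to $(u\sigma,w\sigma)$. Then $\fS_u=\partial_\sigma\fS_{u\sigma}$. For $f\in{\sf Pol}$, the coefficient $[\fS_w]\partial_\sigma f$ equals $[\fS_{w\sigma}]f$ if the sort is legal, and is zero otherwise.
\end{lemma}

\begin{proof}
For any permutation $\pi$, we have $\partial_\sigma\fS_{\pi\sigma}=\fS_\pi$ if $\ell(\pi\sigma)=\ell(\pi)+\ell(\sigma)$, and $\partial_\sigma\fS_{\pi\sigma}=0$ otherwise. The lengths add exactly when no pair of positions whose order is reversed by the sort is an inversion of $\pi$. This holds for $\pi=u$. For $\pi=w$, it is the definition of legality.
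\end{proof}

For $\rho\in S_k$ put $\partial^\rho=\partial_{\rho^{-1}w_0}$, where $w_0$ is the longest element of $S_k$. Then
\begin{equation}\label{eqn:descent}
\partial_i\partial^\rho=\begin{cases}\partial^{\rho s_i}&\text{if }\rho(i)>\rho(i+1),\\0&\text{otherwise.}\end{cases}
\end{equation}
Suppose that $u(1),\ldots,u(k)$ have the same relative order as $\rho$; we call $\rho$ the {\bf pattern} of $u$. If $\overline u$ is $u$ with these $k$ entries put in decreasing order, then $\fS_u=\partial^\rho\fS_{\overline u}$.

From now on, $\zeta$ denotes one of the parameters $z_j$. Let ${\tt Raise}_{M,k}(u)$ be the sum of $\fS_{u'}$ over all ways to obtain $u'$ from $u$ by raising $M$ past $k$, with a factor $y_i-\zeta$ for each pass of an entry $i$.

\begin{lemma}\label{lemma:raise}
Let $M\subseteq[k]$ be the positions of the $l$ smallest of $u(1),\ldots,u(k)$. Then
\[\partial^\rho\big(m_{[k-l+1,k]}(\zeta)\,\fS_{\overline u}\big)={\tt Raise}_{M,k}(u).\]
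In particular, $m_{[k]}(\zeta)\fS_u={\tt Raise}_{[k],k}(u)$.
\end{lemma}

\begin{proof}
For $a\leq k$, let $R_a=Y_a-\zeta+\sum_{b>k}T_{ab}$. Multiply $\fS_{\overline u}$ by $x_a-\zeta$ for $a=k-l+1,\ldots,k$, in this order. Inductively, when $a$ is reached, every permutation that occurs agrees with $\overline u$ on $[a,k]$ and has entries at least those of $\overline u$ on $[a-1]$. For such a permutation, the terms of (\ref{eqn:monk}) with $b\leq k$ vanish. Hence
\[m_{[k-l+1,k]}(\zeta)\,\fS_{\overline u}=R_k\cdots R_{k-l+1}\fS_{\overline u}.\]

We claim that $\partial_iR_a=R_{s_i(a)}\partial_i$ for $i<k$. This is clear for the summands $Y_a$ and $\zeta$. Put $s=s_i$ and $t=t_{ab}$ with $b>k$, so $t\neq s$. Each of $\partial_iT_{ab}\fS_\pi$ and $T_{s(a)b}\partial_i\fS_\pi$ is either $\fS_{\pi ts}$ or zero. Both vanish unless $\ell(\pi ts)=\ell(\pi)$, so assume this equality. Then the first is nonzero exactly when $\pi t>\pi ts$, and the second exactly when $\pi s<\pi$.

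Recall the lifting property of Bruhat order \cite[Proposition~2.2.7]{BB}: if $\alpha<\beta$, $\alpha s>\alpha$ and $\beta s<\beta$, then $\alpha\leq\beta s$ and $\alpha s\leq\beta$. If only the first expression is nonzero, apply this to $(\alpha,\beta)=(\pi,\pi t)$. If only the second is nonzero, apply it to $(\pi s,\pi ts)$. Either way $\pi\leq\pi ts$. As the lengths agree, $t=s$, a contradiction. This proves the claim.

Now move $\partial^\rho$ to the right of the $R$'s. Each index $a$ becomes the position of the entry $\overline u(a)$ in $u$. The result is ${\tt Raise}_{M,k}(u)$. The last assertion is the case $l=k$, since $m_{[k]}(\zeta)$ commutes with $\partial^\rho$.
\end{proof}

\subsection{An identity of divided differences}
Let $\tau$ be a new parameter. In this subsection, polynomials are regarded as multiplication operators on ${\sf Pol}[\tau]$, and juxtaposition means composition. Define the polynomial
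\[E_J=\frac{m_J(\zeta)-m_J(\tau)}{\tau-\zeta}.\]
Thus $E_\emptyset=0$, and for each $a\in J$,
\begin{equation}\label{eqn:E}
E_J=(x_a-\zeta)E_{J\setminus a}+m_{J\setminus a}(\tau).
\end{equation}

\begin{lemma}\label{lemma:strand}
Let $1\leq p\leq k$ and $\cc=\partial_p\partial_{p+1}\cdots\partial_{k-1}$. For $0\leq h\leq k-p$,
\[\cc\,m_{[p,p+h-1]}(\tau)=m_{[p+1,p+h]}(\tau)\,\cc+\sum_{r=p}^{p+h-1}\partial_{r+1}\cdots\partial_{k-1}\;m_{[p+1,p+h-1]}(\tau)\;\partial_p\cdots\partial_{r-1}.\]
\end{lemma}

\begin{proof}
Put $\xi_a=x_a-\tau$. The left side equals
\[(\partial_p\xi_p)\cdots(\partial_{p+h-1}\xi_{p+h-1})\,\partial_{p+h}\cdots\partial_{k-1}.\]
By the Leibniz rule, $\partial_a\xi_a=\xi_{a+1}\partial_a+1$. Expand the factors from left to right, stopping the first time that the summand $1$ is taken. If it is never taken, we obtain $m_{[p+1,p+h]}(\tau)\cc$. If it is first taken at $a=r$, we obtain
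\[\big(\xi_{p+1}\cdots\xi_r\,\partial_p\cdots\partial_{r-1}\big)\big(\partial_{r+1}\cdots\partial_{k-1}\,\xi_{r+1}\cdots\xi_{p+h-1}\big).\]
These two factors involve disjoint sets of $x$-variables. Interchanging them gives the term indexed by $r$.
\end{proof}

Let $0\leq p\leq k$, and let $\rho\in S_k$ decrease on $A=[p]$ and on $B=[p+1,k]$. A {\bf move} for $(\rho,p)$ is a choice of $\theta\in[k]$ and of exchanges, as in (C2) and (C3). A move $\gamma$ determines the following data:
\begin{itemize}
\item the number $q$ of high entries in $A$ before the exchanges;
\item the number $h$ of high entries in $B$ after the exchanges;
\item the permutation $\rho'$ produced by the exchanges; and
\item the permutation $\sigma$ of $B$ such that $\rho''=\rho'\sigma$ decreases on $B$.
\end{itemize}
Associate to $\gamma$ the operator
\[\Omega_\gamma=\partial_\sigma\;m_{[p+1,p+h]}(\tau)\;m_{[q]}(\zeta)\;\partial^{\rho''}\;m_{[k-\theta+2,k]}(\zeta).\]
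The next statement is the key step of the proof.

\begin{proposition}\label{prop:identity}
We have $m_A(\zeta)\,E_B\,\partial^\rho=\sum_\gamma\Omega_\gamma$, summed over all moves for $(\rho,p)$.
\end{proposition}

\begin{proof}
We induct on $k$. If $B=\emptyset$ then both sides vanish, so assume $p<k$. Let $\rho^\circ\in S_{k-1}$ be obtained from $\rho$ by deleting the entry $1$ and lowering the other entries by one. We identify any $\alpha\in S_{k-1}$ with $(\alpha(1)+1,\ldots,\alpha(k-1)+1,1)\in S_k$. This does not change the operator $\partial^\alpha$, which commutes with $x_k$.

\smallskip
\noindent
{\sf Case 1:} ($1$ lies in $B$): Here $\rho(k)=1$ and $\partial^\rho=\partial^{\rho^\circ}$. By (\ref{eqn:E}),
\[m_A(\zeta)E_B\partial^\rho=m_A(\zeta)E_{[p+1,k-1]}\partial^{\rho^\circ}(x_k-\zeta)+m_{[p+1,k-1]}(\tau)m_A(\zeta)\partial^\rho.\]
The moves for $(\rho^\circ,p)$ correspond to the moves for $(\rho,p)$ with $\theta\geq2$, with the same $q$, $h$ and $\sigma$. By induction, the first summand is the sum of $\Omega_\gamma$ over these moves. There is one move with $\theta=1$. It has no exchanges, and its operator is the second summand.

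\smallskip
\noindent
{\sf Case 2:} ($1$ lies in $A$): Here $\rho(p)=1$, and $\partial^\rho=\cc\,\partial^{\rho^\circ}$ with $\cc=\partial_p\cdots\partial_{k-1}$. The symmetric polynomial $E_{[p,k]}$ commutes with $\cc$. Expand $E_{[p,k]}\cc=\cc E_{[p,k]}$ by (\ref{eqn:E}), with $a=p$ on the left and $a=k$ on the right. This gives
\[(x_p-\zeta)E_B\,\cc=\big(\cc\,m_{[p,k-1]}(\tau)-m_B(\tau)\,\cc\big)+\cc\,E_{[p,k-1]}(x_k-\zeta).\]
Therefore $m_A(\zeta)E_B\partial^\rho=F_1+F_2$, where
\begin{align*}
F_1&=m_{[p-1]}(\zeta)\big(\cc\,m_{[p,k-1]}(\tau)-m_B(\tau)\,\cc\big)\partial^{\rho^\circ},\\
F_2&=\cc\,\big(m_{[p-1]}(\zeta)E_{[p,k-1]}\partial^{\rho^\circ}\big)(x_k-\zeta).
\end{align*}

By Lemma~\ref{lemma:strand} with $h=k-p$,
\[F_1=\sum_{r=p}^{k-1}\partial_{r+1}\cdots\partial_{k-1}\;m_{[p+1,k-1]}(\tau)\;m_{[p-1]}(\zeta)\;\partial_p\cdots\partial_{r-1}\partial^{\rho^\circ}.\]
A move with $\theta=1$ must exchange $1$ with the entry in some position $r+1\in B$, and can make no other exchange. It has $q=p-1$, $h=k-p-1$ and $\sigma=s_{r+1}\cdots s_{k-1}$. By (\ref{eqn:descent}), it has $\partial^{\rho''}=\partial_p\cdots\partial_{r-1}\partial^{\rho^\circ}$. So $F_1$ is the sum of $\Omega_\gamma$ over the moves with $\theta=1$.

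Next consider the moves with $\theta\geq2$. Forgetting the entry $1$, and its exchange if it has one, turns such a move into a move $\gamma^\circ$ for $(\rho^\circ,p-1)$. Conversely, fix $\gamma^\circ$, and write $q,h,\alpha',\sigma,\alpha''$ for its data. Since $1$ occupies the last position of $A$, the moves lying over $\gamma^\circ$ are as follows:
\begin{itemize}
\item[(i)] one move in which $1$ is not exchanged;
\item[(ii)] one move exchanging $1$ with $g$, for each high entry $g$ of the list $\alpha'(p),\ldots,\alpha'(k-1)$ that precedes all low entries of this list.
\end{itemize}

By induction, $F_2=\sum_{\gamma^\circ}\cc\,\Omega_{\gamma^\circ}(x_k-\zeta)$. The braid relations give $\cc\,\partial_i=\partial_{i+1}\cc$ for $p\leq i\leq k-2$. So $\cc\,\partial_\sigma=\partial_{\sigma^+}\cc$, where $\sigma^+$ is $\sigma$ shifted one position to the right. Also $m_{[q]}(\zeta)$ commutes with $\partial_p,\ldots,\partial_{k-1}$, since $q\leq p-1$. By Lemma~\ref{lemma:strand}, $\cc\,\Omega_{\gamma^\circ}(x_k-\zeta)$ is the sum of
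\begin{equation}\label{eqn:stay}
\partial_{\sigma^+}\;m_{[p+1,p+h]}(\tau)\;m_{[q]}(\zeta)\;\big(\cc\,\partial^{\alpha''}\big)\;m_{[k-\theta+2,k]}(\zeta)
\end{equation}
and, for $p\leq r\leq p+h-1$, the terms
\begin{equation}\label{eqn:swap}
\big(\partial_{\sigma^+}\partial_{r+1}\cdots\partial_{k-1}\big)\,m_{[p+1,p+h-1]}(\tau)\,m_{[q]}(\zeta)\,\big(\partial_p\cdots\partial_{r-1}\partial^{\alpha''}\big)\,m_{[k-\theta+2,k]}(\zeta).
\end{equation}
In (\ref{eqn:stay}), the operator $\cc$ returns the entry $1$ to position $p$. So (\ref{eqn:stay}) is the operator of the move (i).

In (\ref{eqn:swap}), let $g$ be the entry of $\alpha''$ in position $r$. As $r$ varies, $g$ runs over the high entries of the list in (ii). By (\ref{eqn:descent}), $\partial_p\cdots\partial_{r-1}\partial^{\alpha''}=\partial^\beta$, where $\beta\in S_k$ is $\alpha''$ with $g$ moved to position $p$. Note that $\beta$ decreases on $B$ and ends in $1$.

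The product $\partial_{\sigma^+}\partial_{r+1}\cdots\partial_{k-1}$ involves only the positions in $B$. We may therefore identify it by applying it to $\partial^\beta$ and using (\ref{eqn:descent}). The factor $\partial_{r+1}\cdots\partial_{k-1}$ moves $1$ into the place that $g$ had in the sorted list. The factor $\partial_{\sigma^+}$ then attempts to restore the order of the list $\alpha'(p),\ldots,\alpha'(k-1)$, with $1$ standing in for $g$.

The high entries of that list are already in decreasing order. So the only entries that must cross $g$ are the low entries that precede it. If there is such an entry, then it meets $1$ at an ascent, and (\ref{eqn:swap}) vanishes. Otherwise every step removes a descent, and we arrive at the permutation $\rho'$ of the move (ii) for $g$. In this case $\beta=\rho''$, and (\ref{eqn:swap}) is the operator of that move.

Thus $F_2$ is the sum of $\Omega_\gamma$ over the moves with $\theta\geq2$, as required.
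\end{proof}

\subsection{The unread columns}
Let $G_j(p)\in{\sf Pol}$ be the contribution of columns $j,j-1,\ldots,1$ to (\ref{eqn:columns}), given that $p_j=p$. Precisely, put $\nu_0=0$ and $G_0(p)=1$. If column $j$ is not mobile, put
\begin{equation}\label{eqn:Gplain}
G_j(p)=m_{[p]}(z_j)\,G_{j-1}(\nu_{j-1}).
\end{equation}
If it is mobile and $0\leq p<k_j$, put
\begin{equation}\label{eqn:Gmobile}
G_j(p)=\sum_{t=p+1}^{k_j}m_{[p]}(z_j)\,m_{[t+1,k_j]}(z_j)\,G_{j-1}(t-1).
\end{equation}
This makes sense because $k_{j-1}\geq k_j$ when both columns are mobile. Lemma~\ref{lemma:columns} says that $\fS_v(x;z)=G_n(\nu_n)$.

Fix a mobile column $j$, and put $k=k_j$ and $\zeta=z_j$. The polynomials of degree less than $k$ in $\tau$ form a free ${\sf Pol}$-module with basis $\{m_{[p]}(\tau):0\leq p<k\}$. Let $\Lambda$ be the ${\sf Pol}$-linear map from this module to ${\sf Pol}$ given by
\[\Lambda\big(m_{[p]}(\tau)\big)=G_{j-1}(p).\]
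Iterating (\ref{eqn:E}) gives $E_{[p+1,k]}=\sum_{t=p+1}^km_{[p+1,t-1]}(\tau)m_{[t+1,k]}(\zeta)$. So (\ref{eqn:Gmobile}) becomes
\begin{equation}\label{eqn:Lambda}
G_j(p)=\Lambda(g_p),\quad\text{where}\quad g_p=m_{[p]}(\tau)\,m_{[p]}(\zeta)\,E_{[p+1,k]}.
\end{equation}

Call a sequence of polynomials $f_0,\ldots,f_{k-1}$ a {\bf $k$-string} if, for $1\leq i<k$, we have $\partial_if_i=f_{i-1}$ and $\partial_if_p=0$ for $p\neq i$. The basic example is $f_p=m_{[p]}(\tau)$.

\begin{lemma}\label{lemma:string}
Let column $j$ be mobile, with $k=k_j$.
\begin{itemize}
\item[(I)] $\Lambda$ commutes with $\partial_1,\ldots,\partial_{k-1}$.
\item[(II)] $G_j(0),\ldots,G_j(k-1)$ is a $k$-string.
\end{itemize}
\end{lemma}

\begin{proof}
We induct on $j$. We first check that $G_{j-1}(0),\ldots,G_{j-1}(k-1)$ is a $k$-string. If column $j-1$ is mobile, this follows from (II) for $j-1$, since $k_{j-1}\geq k$.

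Otherwise, in the notation of the proof of Lemma~\ref{lemma:columns}, column $j$ is the first column of some $D_a$, and $j-1=v(a)$. By (\ref{eqn:Gplain}), it suffices to show that
\[G_{j-2}(\nu_{j-2})=\prod_{j'<v(a)}m_{[\nu_{j'}]}(z_{j'})\prod_{a':\,v(a')<v(a)}K_{a'}\]
is symmetric in $x_1,\ldots,x_k$. (Here $K_{a'}=1$ if $D_{a'}$ is empty.) Since $r_v(k,j)=1$, every $a'$ with $v(a')<v(a)$ exceeds $k$. Thus each $\nu_{j'}\geq k$, and no $K_{a'}$ involves $x_1,\ldots,x_k$. The symmetry follows.

Hence $\Lambda\partial_i$ and $\partial_i\Lambda$ agree on the basis $\{m_{[p]}(\tau)\}$. Since $s_i=1-(x_i-x_{i+1})\partial_i$, so do $\Lambda s_i$ and $s_i\Lambda$. As $\Lambda$ is ${\sf Pol}$-linear and $s_i$ is a ring automorphism, $\Lambda s_i=s_i\Lambda$ everywhere. This proves (I).

For (II), observe that
\[(\tau-\zeta)\,g_p=m_{[p]}(\tau)\,m_{[k]}(\zeta)-m_{[p]}(\zeta)\,m_{[k]}(\tau).\]
So $g_0,\ldots,g_{k-1}$ is a $k$-string. Now apply (I) and (\ref{eqn:Lambda}).
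\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}
Let $N_j(u,w,p)$ be the total weight of all ways to read columns $j,\ldots,1$, starting with rows $(u,w)$ and with pointer $p$ in column $j$, so that all sorts are legal and the rows agree at the end. We prove by induction on $j$ that
\begin{equation}\label{eqn:goal}
N_j(u,w,p)=[\fS_w]\,G_j(p)\fS_u
\end{equation}
for all $u$, $w$ and $p$, where $p<k_j$ if column $j$ is mobile. The theorem is the case $j=n$ and $p=\nu_n$. Its last sentence follows on setting $y=z=0$.

For $j=0$, both sides are $1$ if $u=w$, and $0$ otherwise. If column $j$ is not mobile, (\ref{eqn:goal}) follows from (\ref{eqn:Gplain}), Lemma~\ref{lemma:raise} and induction.

Suppose column $j$ is mobile. By Lemma~\ref{lemma:string}(II), $G_j(p)$ is symmetric in the variables indexed by $A$, and in those indexed by $B$. So it commutes with the divided differences that sort $A$ and $B$. By Lemma~\ref{lemma:sort}, the right side of (\ref{eqn:goal}) vanishes if (C1) is illegal, and is unchanged by (C1) otherwise. The left side has the same properties by definition. We may therefore assume that the pattern $\rho\in S_k$ of $u$ decreases on $A$ and on $B$.

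Apply Proposition~\ref{prop:identity} to $\fS_{\overline u}$. Multiply by $m_A(\tau)$, which commutes with each $\partial_\sigma$, and then apply $\Lambda$. Since $\theta$ ends in $B$, every move has $p+h<k$. By (\ref{eqn:Lambda}) and Lemma~\ref{lemma:string}(I),
\begin{equation}\label{eqn:final}
G_j(p)\,\fS_u=\sum_\gamma\partial_\sigma\Big(G_{j-1}(p+h)\cdot m_{[q]}(\zeta)\cdot\partial^{\rho''}\big(m_{[k-\theta+2,k]}(\zeta)\,\fS_{\overline u}\big)\Big).
\end{equation}

The moves $\gamma$ are exactly the choices in (C2) and (C3), with entries replaced by their relative order. Extract the coefficient of $\fS_w$ in (\ref{eqn:final}). By Lemma~\ref{lemma:sort}, the operator $\partial_\sigma$ tests the legality of (C4) and replaces $w$ by $w\sigma$. After (C4), the top row has pattern $\rho''$, and the chosen entry is in position $p+h+1$. So the new pointer is $p+h$. By Lemma~\ref{lemma:raise}, the innermost factor expands as the first raise of (C5), and multiplication by $m_{[q]}(\zeta)$ is the second raise. By induction, the factor $G_{j-1}(p+h)$ accounts for the remaining columns. This proves (\ref{eqn:goal}).\qed

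\section{Further discussion}

\subsection{Comparisons to the literature}
Most known rules restrict both factors. This is so for separated and almost separated descents \cite{Huang,KZJ3}, for two- and three-step flag varieties \cite{BKPT,KZJ1}, and for two inverse Grassmannian permutations \cite{PW}. Those rules do not contain ours, nor does ours contain them.

The closest results are the rules for arbitrary $u$ in \cite{Sottile,MPP,Yu}. K.~M\'esz\'aros--G.~Panova--A.~Postnikov \cite{MPP} also treat rectangles of full height or width, which are products of Pieri classes. A two-row shape in many variables has large rank, so Theorem~\ref{thm:main} and the rule of \cite{Yu} extend the Pieri rule in different directions.

Products with independent secondary variables go back to A.~Molev--B.~Sagan \cite{MS}. M.~Samuel \cite{Samuel} gave such formulas in the Pieri and separated descent cases, and conjectured that the coefficients always lie in ${\mathbb N}[y_i-z_j]$. Y.~Gao--R.~Xiong \cite{GX} proved this geometrically. Theorem~\ref{thm:main} exhibits this positivity in rank one. Setting $z=y$ gives the equivariant structure constants, although individual weights then need not be positive in Graham's sense. The last assertion of Lemma~\ref{lemma:raise} is a form of a case of the Pieri rules of \cite{Sottile,Samuel}. Our use of sorting is a version of A.~Knutson's descent-cycling \cite{Knutson}. To our knowledge, Proposition~\ref{prop:identity} and the resulting rule are new.

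R.~Hodges--H.~Yin \cite{HY} show that computing $c_{u,v}^w$ is in $\#{\sf P}$, assuming a circuit hardness hypothesis. For $v$ of rank at most one, Theorem~\ref{thm:main} gives this unconditionally. Indeed, for $u,v,w\in S_n$ a cascade has $O(n^2)$ steps, and each step lengthens the array by at most one. So a cascade can be written down and checked in polynomial time.

\subsection{Details of the Schur polynomial case}
We now prove Corollary~\ref{cor:schur}. Let $v$ be the Grassmannian permutation with $\fS_v=s_\lambda(x_1,\ldots,x_k)$. A column of $\lambda$ of height $l$ corresponds to a column of $D(v)$ that occupies rows $k-l+1,\ldots,k$, and its boxes have rank $k-l$. So $v$ has rank at most one exactly when every column of $\lambda$ has height $k$ or $k-1$, that is, when $\lambda=(a^{k-1},b)$.\qed

\smallskip
For $k\geq3$ and $a\geq2$, the polynomial $s_{(a^{k-1})}(x_1,\ldots,x_k)$ is irreducible \cite{DZ}. So these cases cannot be obtained by iterating Pieri rules. Since conjugation by the longest element of $S_n$ preserves the structure constants of the flag variety, we also obtain a rule for the Schubert classes pulled back from ${\sf Gr}(k,n)$ whose nonzero rows all have length $n-k$ or $n-k-1$.

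\subsection{Higher rank}
A permutation of rank at most one avoids $2143$, that is, it is {\bf vexillary}. One might hope to treat all vexillary $v$ next. The following observation shows that this would settle the whole problem. It uses the direct sum embeddings of flag varieties studied by N.~Bergeron--F.~Sottile \cite{BS}.

Let $\delta=(1,n+1,2,n+2,\ldots,n,2n)\in S_{2n}$. It is vexillary, and its essential boxes are $(2i,n)$, of rank $i$, for $1\leq i<n$. Given $u,v,w\in S_n$, define $U,W\in S_{2n}$ by
\[U(2i-1)=u(i),\quad U(2i)=n+v(i),\quad W(2i-1)=w(i),\quad W(2i)=2n+1-i.\]

\begin{proposition}
For all $u,v,w\in S_n$, we have $c_{u,v}^w=c_{U,\delta}^W$.
\end{proposition}

\begin{proof}
We have $\ell(W)-\ell(U)-\ell(\delta)=\ell(w)-\ell(u)-\ell(v)$, so we may assume that both are zero. Let $X_w$ and $X^u$ be the Schubert varieties of flags $V_\bullet$ defined, respectively, by the conditions
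\begin{align*}
\dim\big(V_i\cap\langle e_1,\ldots,e_j\rangle\big)&\geq r_w(i,j),\\
\dim\big(V_i\cap\langle e_{j+1},e_{j+2},\ldots\rangle\big)&\geq i-r_u(i,j)
\end{align*}
for all $i$ and $j$. By Kleiman's transversality theorem, $c_{u,v}^w$ is the number of points in the intersection of $X^u\cap X_w$ with a general translate of $X^v$; see \cite{Manivel}.

Consider a flag in $X^U\cap X_W$. The conditions with $j=n$ force $V_i=V'_{\lceil i/2\rceil}\oplus V''_{\lfloor i/2\rfloor}$, for flags $V'_\bullet$ and $V''_\bullet$ in the two summands of ${\mathbb C}^n\oplus{\mathbb C}^n$. The remaining conditions say that $V'_\bullet\in X^u\cap X_w$ and $V''_\bullet\in X^v$.

A general translate of $X^\delta$ is defined by $\dim(V_{2i}\cap\Gamma)\geq i$ for $1\leq i<n$, where $\Gamma$ is a general subspace of dimension $n$. Such a $\Gamma$ is the graph of a general $g\in{\sf GL}_n$, and the conditions become $V''_\bullet=gV'_\bullet$. Thus the triple intersection is in bijection with $X^u\cap X_w\cap g^{-1}X^v$.
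\end{proof}

\subsection{Future work}
In rank two, the hyperplane of Section~2 becomes a subspace of codimension two. Its incidence conditions with two flags no longer merge into conditions with one flag, so a richer state than a pointer seems to be needed.

It would also be interesting to extend Theorem~\ref{thm:main} to Grothendieck polynomials. Our proof discards the nonreduced terms in (\ref{eqn:swap}). For Demazure operators these terms survive, and one would have to control their cancellation.

\begin{thebibliography}{99}

\bibitem{BS} N.~Bergeron and F.~Sottile, \emph{Schubert polynomials, the Bruhat order, and the geometry of flag manifolds}, Duke Math. J. {\bf 95} (1998), 373--423.

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.

\bibitem{BKPT} A.~Buch, A.~Kresch, K.~Purbhoo and H.~Tamvakis, \emph{The puzzle conjecture for the cohomology of two-step flag manifolds}, J. Algebraic Combin. {\bf 44} (2016), 973--1007.

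\bibitem{DZ} R.~Dvornicich and U.~Zannier, \emph{Newton functions generating symmetric fields and irreducibility of Schur polynomials}, Adv. Math. {\bf 222} (2009), 1982--2003.

\bibitem{Fulton} W.~Fulton, \emph{Flags, Schubert polynomials, degeneracy loci, and determinantal formulas}, Duke Math. J. {\bf 65} (1992), 381--420.

\bibitem{GX} Y.~Gao and R.~Xiong, \emph{Graham positivity of triple Schubert calculus}, preprint, 2025.

\bibitem{HY} R.~Hodges and H.~Yin, \emph{A Schubert sandwich: $\#{\sf P}$-hardness and conditional completeness}, preprint, 2026, arXiv:2612.11453.

\bibitem{Huang} D.~Huang, \emph{Schubert products for permutations with separated descents}, Int. Math. Res. Not. (2023).

\bibitem{Knutson} A.~Knutson, \emph{Descent-cycling in Schubert calculus}, Experiment. Math. {\bf 10} (2001), 345--353.

\bibitem{KM} A.~Knutson and E.~Miller, \emph{Gr\"obner geometry of Schubert polynomials}, Ann. of Math. (2) {\bf 161} (2005), 1245--1318.

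\bibitem{KMY} A.~Knutson, E.~Miller and A.~Yong, \emph{Gr\"obner geometry of vertex decompositions and of flagged tableaux}, J. Reine Angew. Math. {\bf 630} (2009), 1--31.

\bibitem{KZJ1} A.~Knutson and P.~Zinn-Justin, \emph{Schubert puzzles and integrability I: invariant trilinear forms}, arXiv:1706.10019.

\bibitem{KZJ3} A.~Knutson and P.~Zinn-Justin, \emph{Schubert puzzles and integrability III: separated descents}, arXiv:2306.13855.

\bibitem{LS} A.~Lascoux and M.-P.~Sch\"utzenberger, \emph{Polyn\^omes de Schubert}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 294} (1982), 447--450.

\bibitem{Manivel} L.~Manivel, \emph{Symmetric functions, Schubert polynomials and degeneracy loci}, American Mathematical Society, 2001.

\bibitem{MPP} K.~M\'esz\'aros, G.~Panova and A.~Postnikov, \emph{Schur times Schubert via the Fomin--Kirillov algebra}, Electron. J. Combin. {\bf 21} (2014), Paper 1.39.

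\bibitem{MS} A.~Molev and B.~Sagan, \emph{A Littlewood--Richardson rule for factorial Schur functions}, Trans. Amer. Math. Soc. {\bf 351} (1999), 4429--4443.

\bibitem{Monk} D.~Monk, \emph{The geometry of flag manifolds}, Proc. London Math. Soc. (3) {\bf 9} (1959), 253--286.

\bibitem{PW} O.~Pechenik and A.~Weigandt, \emph{An inverse Grassmannian Littlewood--Richardson rule and extensions}, Forum Math. Sigma {\bf 12} (2024).

\bibitem{Reifegerste} A.~Reifegerste, \emph{On the diagram of Schr\"oder permutations}, Electron. J. Combin. {\bf 9} (2002/03), no.~2, Paper R8.

\bibitem{Samuel} M.~J.~Samuel, \emph{A Molev--Sagan type formula for double Schubert polynomials}, J. Pure Appl. Algebra {\bf 228} (2024).

\bibitem{Sottile} F.~Sottile, \emph{Pieri's formula for flag manifolds and Schubert polynomials}, Ann. Inst. Fourier (Grenoble) {\bf 46} (1996), 89--110.

\bibitem{Wachs} M.~Wachs, \emph{Flagged Schur functions, Schubert polynomials, and symmetrizing operators}, J. Combin. Theory Ser. A {\bf 40} (1985), 276--289.

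\bibitem{WY} A.~Weigandt and A.~Yong, \emph{The prism tableau model for Schubert polynomials}, J. Combin. Theory Ser. A {\bf 154} (2018), 551--582; arXiv:1509.02545.

\bibitem{Yu} T.~Yu, \emph{Two-row Schur times Schubert via parallel classes of positroid varieties}, preprint, 2026, arXiv:2611.07351.

\end{thebibliography}
\end{document}
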